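\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}[section]

\begin{document}

\title[Fractional NLS near the ground state energy]{Dynamics at and above the ground state energy for the radial energy-critical fractional Schr\"odinger equation}
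\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the radial solutions of the focusing energy-critical fractional Schr\"odinger equation which have the energy of the ground state, for $N\ge3$ and $\max(\frac N{2N-1},\frac N6)<\al<1$. Up to slightly larger energies, every radial solution scatters, blows up in finite time, or is trapped by the ground states, and all nine combinations of past and future behavior occur. No finiteness of mass is assumed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of radial solutions of the focusing equation
\begin{equation}\label{eq}
\begin{cases}
i\partial_tu=D^{2\al}u-|u|^{p-1}u, & (t,x)\in\R\times\R^N,\\
u(0)=u_0\in\cH,
\end{cases}
\qquad p=\frac{N+2\al}{N-2\al}.
\end{equation}
Here $D=\sqrt{-\Delta}$, and $\cH$ is the space of complex radial functions in $\dot H^\al(\R^N)$, with norm $\norm f=\norm{D^\al f}_2$. We assume throughout that
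\begin{equation}\label{range}
N\ge3,\qquad \frac N{2N-1}<\al<1,\qquad N<6\al .
\end{equation}
The maximal lifespan of a solution is denoted by $(T_-,T_+)$. The solution \emph{scatters forward} if $T_+=\infty$ and $e^{itD^{2\al}}u(t)$ converges in $\cH$ as $t\to\infty$.

The flow conserves the energy
\[
E(u)=\frac12\norm u^2-\frac1{p+1}\norm u_{p+1}^{p+1}.
\]
Both terms are unchanged by $f\mapsto f_{\theta,\lambda}=e^{i\theta}\lambda^{-\frac{N-2\al}2}f(\cdot/\lambda)$. By the \emph{symmetries} of \eqref{eq} we mean the maps $u(t)\mapsto u(\lambda^{-2\al}t)_{\theta,\lambda}$, the time translations, and the time reversal $u(t)\mapsto\bar u(-t)$. The ground state
\[
W(x)=c_{N,\al}(1+|x|^2)^{-\frac{N-2\al}2},\qquad D^{2\al}W=W^p,
\]
generates the family $\cW=\{W_{\theta,\lambda}\}$ of stationary solutions. We write $d(f)$ for the distance in $\cH$ from $f$ to $\cW$.

The known classification results for \eqref{eq} lie strictly below the level of $W$. Guo, Sire, Wang and Zhao \cite{GSWZ} proved scattering when $E(u_0)<E(W)$ and $\norm{u_0}<\norm W$; see also Cho, Hwang and Shim \cite{CHS} for concentration at the maximal time. When $E(u_0)<E(W)$ and $\norm{u_0}>\norm W$, Boulenger, Himmelsbach and Lenzmann \cite{BHL} proved finite time blowup for radial solutions in $H^{2\al}$, which in particular have finite mass. For $\al=1$ much more is known. The dichotomy of Kenig and Merle \cite{KM} was extended to $E=E(W)$ by Duyckaerts and Merle \cite{DM} and Li and Zhang \cite{LZ}. Nakanishi and Roy \cite{NR} went slightly above $E(W)$ in dimension three, following the program of Nakanishi and Schlag \cite{NS}. To our knowledge both extensions were open for $\al<1$. Our first result is

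\begin{thm}\label{thm1}
Assume \eqref{range}. There are solutions $W^\pm$ of \eqref{eq} which converge to $W$ in $\cH$ exponentially as $t\to+\infty$ and satisfy $\norm{W^-(t)}<\norm W<\norm{W^+(t)}$. Backward in time, $W^-$ scatters and $W^+$ blows up in finite time. Moreover, let $u_0\in\cH$ and $E(u_0)=E(W)$.
\begin{enumerate}
\item If $\norm{u_0}<\norm W$, then $u$ scatters in both time directions, or $u=W^-$ up to symmetries.
\item If $\norm{u_0}=\norm W$, then $u_0\in\cW$.
\item If $\norm{u_0}>\norm W$, then both $T_-$ and $T_+$ are finite, or $u=W^+$ up to symmetries.
\end{enumerate}
\end{thm}

The second result covers all energies up to slightly above the threshold.

\begin{thm}\label{thm2}
Assume \eqref{range}. There are $\e_0,\delta_0,C>0$ such that every solution of \eqref{eq} with $E(u)<E(W)+\e_0$ satisfies exactly one of the following as $t\to T_+$:
\begin{itemize}
\item[(S)] $u$ scatters;
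\item[(B)] $T_+$ is finite and $\liminf\norm{u(t)}^2\ge\norm W^2+\delta_0$;
\item[(T)] $E(u)\ge E(W)$ and $\limsup d(u(t))\le C\sqrt{E(u)-E(W)}$.
\end{itemize}
The same holds as $t\to T_-$, and all nine combinations occur.
\end{thm}

\begin{rem}
The data need not belong to $L^2$. Thus the blowup statement is new below the threshold as well, and it applies to $W^+$ even when $N\le4\al$, in which case $W\notin L^2$. For comparison, \cite{DM} assumes $u_0\in L^2$ in the analogue of Theorem \ref{thm1}(3) and obtains the blowup of $W^+$ for $N=5$. The conditions on $\al$ in \eqref{range} are those of \cite{GSWZ}, and $N\ge3$ is needed in \eqref{ext}. We do not determine the lifespan or the finer asymptotics of trapped solutions with $E(u)>E(W)$.
\end{rem}

Let us describe the proof. Its framework is the compactness and rigidity method of \cite{KM,DM}, together with a one-pass theorem in the sense of \cite{NS}. For $\al<1$ the virial is not the time derivative of the variance, so the usual convexity argument is not available. The main ingredients are the following.
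\begin{enumerate}
\item A substitute for the mass. We use $\mu_R(u)=\int(R^2+|x|^2)^{-\al}|u|^2$, which is finite on $\cH$. It controls the errors of unfavorable sign in the localized virial identity of \cite{GSWZ,BHL}.

\item A virial radius chosen a posteriori. On a given time interval we choose $R$ in terms of $\int|\norm u^2-\norm W^2|\,dt$, which is the quantity to be estimated. The resulting inequality gives both the one-pass theorem and the convergence to $W$, without modulation equations.

\item Matching commutator estimates. The bounds for the virial and for the flux of $\mu_R$ have complementary exponents. Hence the local mass grows at most like a small power of the virial, and blowup follows without finite mass.

\item Radial Strichartz estimates. Those of \cite{GW} gain some regularity. This allows us to prove compactness by extracting a single bubble.
\end{enumerate}

\section{The Cauchy problem and the ground state}

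We write $F(z)=|z|^{p-1}z$ and $\ip fg=\re\int f\bar g$, and regard $\cH$ as a real Hilbert space. Note that \eqref{range} gives $\al>1/2$ and $p>2$.

\subsection{The Cauchy problem}
Let $P_j$, $j\in\mathbb Z$, be radial Littlewood--Paley projections.

\begin{lem}[\cite{GW}]\label{lem:GW}
Let $N\ge2$, $\frac12<\al<1$ and $q>\frac{4N+2}{2N-1}$. For radial $f$,
\[
\norm{e^{-itD^{2\al}}P_jf}_{L^q(\R\times\R^N)}\les2^{j(\frac N2-\frac{N+2\al}q)}\norm{P_jf}_2 .
\]
\end{lem}

Put $m=2+\frac{4\al}N$. Then $m>\frac{4N+2}{2N-1}$ and $\frac1{m'}=\frac1m+\frac{p-1}{2p}$. Let $\tau_hu=u(\cdot+h)$ and $\Delta_h=\tau_h-1$ act in $x$. On a time interval $I$ define
\begin{gather*}
[u]_r^2=\int_{\R^N}\norm{\Delta_hu}_{L^r(I\times\R^N)}^2\frac{dh}{|h|^{N+2\al}}\simeq\sum_j2^{2\al j}\norm{P_ju}_{L^r(I\times\R^N)}^2,\\
\norm u_S=\norm u_{L^{2p}_{t,x}},\qquad \norm u_X=\norm u_{L^\infty_t\dot H^\al}+[u]_m,\\
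\norm u_Z=\norm u_S+[u]_m,\qquad \norm G_Y=[G]_{m'}.
\end{gather*}
By interpolation and Sobolev embedding, $X$ controls $L^q_tL^r_x$ whenever $q\ge m$, $r<\infty$ and $\frac{2\al}q+\frac Nr=\frac N2-\al$. In particular $\norm u_Z\les\norm u_X$. Fix $m_1<m$ close to $m$, so that $\sigma=\frac{N+2\al}{m_1}-\frac N2$ is small and positive. Apply Lemma \ref{lem:GW}, duality and the Christ--Kiselev lemma \cite{CK} to each $P_ju$, and use $\norm{\Delta_hP_ju}_{m_1}\les\min(1,2^j|h|)\norm{P_ju}_{m_1}$. For radial $u$ this gives
\begin{equation}\label{str}
\norm u_X+\sup_{h\ne0}\frac{\norm{\Delta_hu}_{L^{m_1}_{t,x}}}{|h|^{\al+\sigma}}\les\norm{u(t_0)}+\norm{(i\partial_t-D^{2\al})u}_Y .
\end{equation}

Let $\vartheta=\min(1,p-2)$. We have $|F''(z)|\les|z|^{p-2}$ and
\[
|F''(z)-F''(w)|\les|z-w|^\vartheta(|z|+|w|)^{p-2-\vartheta}.
\]
The mean value theorem and H\"older's inequality, applied for each fixed $h$, yield
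\begin{align}
\norm{F(u)}_Y&\les\norm u_S^{p-1}[u]_m,\label{n1}\\
\norm{F(u)-F(v)}_Y&\les(\norm u_S+\norm v_S)^{p-2}(\norm u_Z+\norm v_Z)\norm{u-v}_Z,\label{n2}\\
\norm{(F'(u)-F'(v))w}_Y&\les(\norm u_Z+\norm v_Z)^{p-1-\vartheta}\norm{u-v}_Z^\vartheta\norm w_Z.\label{n3}
\end{align}
Since $p>2$, the usual contraction argument on intervals with small $S$ norm gives the following form of the local theory of \cite[Section 2]{GSWZ}.

\begin{thm}\label{thm:loc}
(1) Each $u_0\in\cH$ generates a unique maximal solution which is continuous in $\cH$ and lies in $X$ on compact intervals. It conserves the energy. It scatters forward if and only if $\norm u_{S([0,T_+))}<\infty$. In that case $\norm u_{X([0,\infty))}$ is bounded in terms of this norm and $\norm{u_0}$, and $\norm{u(t)}_{p+1}\to0$ as $t\to\infty$.

(2) (Stability) Let $\tilde u\in C(I;\cH)$ satisfy $\norm{\tilde u}_{X(I)}\le A$ and $i\tilde u_t-D^{2\al}\tilde u+F(\tilde u)=e$, and let $t_0\in I$. If $\e=\norm{u(t_0)-\tilde u(t_0)}+\norm e_{Y(I)}$ is small in terms of $A$, then the solution $u$ exists on $I$ and $\norm{u-\tilde u}_{X(I)}\le C(A)\e$.
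\end{thm}

The norm $X$ controls the norms used in \cite{GSWZ}, so our solutions are solutions in the sense of that paper. We need its main result in the uniform form proved there.

\begin{thm}[{\cite[Theorem 1.1 and Section 3.1]{GSWZ}}]\label{thm:sub}
For each $E_0<E(W)$ there is $C(E_0)$ such that every solution of \eqref{eq} with $E(u_0)\le E_0$ and $\norm{u_0}<\norm W$ is global and satisfies $\norm u_{S(\R)}\le C(E_0)$.
\end{thm}

\begin{lem}\label{lem:rho}
There is $\rho_0>0$ such that $u$ scatters forward if $\norm{u(t)}\le\norm W$ and $\norm{u(t)}_{p+1}\le\rho_0$ on $[0,T_+)$.
\end{lem}

\begin{proof}
Interpolate $S$ between $L^\infty_tL^{p+1}_x$ and a norm $L^q_tL^r_x$ controlled by $X$, with $q$ slightly below $2p$. By \eqref{str} and \eqref{n1}, for some $\beta\in(0,p-1)$ we have $[u]_m\les1+\rho_0^\beta(1+[u]_m)^{p-\beta}$ on every $[0,T]$ with $T<T_+$. A continuity argument bounds $[u]_m$ independently of $T$.
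\end{proof}

\subsection{Variational estimates}
We use two known facts about $W$. First, by Lieb \cite{Lieb},
\begin{equation}\label{sob}
\norm f_{p+1}/\norm W_{p+1}\le\norm f/\norm W,
\end{equation}
and the functions in $\cH$ of norm $\norm W$ which give equality are those of $\cW$. Second, consider the eigenvalue problem $D^{2\al}f=\nu W^{p-1}f$ for real radial $f\in\dot H^\al$. Its spectrum is discrete, and its two lowest eigenvalues are $1$ and $p$. They are simple, with eigenfunctions $W$ and $\Lambda W=\frac{N-2\al}2W+x\cdot\nabla W$; see \cite{CFW,DdPS}.

Set $\delta(f)=\norm f^2-\norm W^2$ and $K(f)=\norm f^2-\norm f_{p+1}^{p+1}$. From $K(W)=0$ and \eqref{sob},
\begin{align}
K(f)&=(p+1)(E(f)-E(W))-\tfrac{p-1}2\delta(f),\label{K1}\\
K(f)&\ge\norm f^2\big(1-(\norm f/\norm W)^{p-1}\big).\label{K2}
\end{align}
Thus $E(f)\ge\frac\al N\norm f^2$ if $\delta(f)\le0$. Also, $\delta(f)=0$ and $E(f)\le E(W)$ imply $f\in\cW$. Consequently $\delta$ has a constant sign along any solution with $E\le E(W)$ that does not lie in $\cW$.

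We recall how to extract a bubble in the radial case. We have $|x|^{\frac{N-2\al}2}|f(x)|\les\norm f$ on $\cH$ by \cite{CO}. Hardy's inequality gives
\[
\norm f_{p+1}^{p+1}\les\norm f^2\sup_x|x|^{2\al}|f(x)|^{p-1}.
\]
So if $f_n$ is bounded in $\cH$ and $\inf\norm{f_n}_{p+1}>0$, we may rescale to have $|f_n|\ge c>0$ on $\{|x|=1\}$. Evaluation on this sphere is continuous on $\cH$. Along a subsequence, the Brezis--Lieb lemma therefore gives
\begin{equation}\label{bubble}
\begin{gathered}
f_n=f+r_n,\qquad f\ne0,\qquad r_n\rightharpoonup0,\\
\norm{f_n}^2=\norm f^2+\norm{r_n}^2+o(1),\qquad E(f_n)=E(f)+E(r_n)+o(1).
\end{gathered}
\end{equation}

Let $L_+=D^{2\al}-pW^{p-1}$ and $L_-=D^{2\al}-W^{p-1}$, and put
\[
\cQ(g,h)=\ip{L_+\re g}{\re h}+\ip{L_-\im g}{\im h}.
\]
This form is a compact perturbation of the scalar product of $\cH$, and for small $g$
\begin{equation}\label{exp}
\begin{aligned}
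E(W+g)&=E(W)+\tfrac12\cQ(g,g)+O(\norm g^3),\\
\delta(W+g)&=2\ip g{W^p}+\norm g^2 .
\end{aligned}
\end{equation}
The functions $Z_1=W^p$, $Z_2=iW^p$ and $Z_3=pW^{p-1}\Lambda W$ belong to $\dot H^\al\cap\dot H^{-\al}$. They are the images of $W$, $iW$ and $\Lambda W$ under $D^{2\al}$. By the spectral fact above, the kernel of $\cQ$ is spanned by $iW$ and $\Lambda W$. Moreover $\cQ\ge0$ on $\{\ip g{Z_1}=0\}$, and $\cQ$ is coercive on the subspace where all three $\ip g{Z_j}$ vanish. Hence, for small $g$,
\begin{equation}\label{coer}
c\norm g^2\le E(W+g)-E(W)+C\sum_{j=1}^3\ip g{Z_j}^2 .
\end{equation}

\begin{lem}\label{lem:var}
There are $\delta_*,C>0$ such that, for $0\le\rho\le\delta_*$, the conditions $|\delta(f)|\le\rho$ and $E(f)\le E(W)+\rho^2$ imply $d(f)\le C\rho$.
\end{lem}

\begin{proof}
Suppose $f_n$ satisfies the conditions with $\rho_n\to0$. Then $\norm{f_n}\to\norm W$ and $\norm{f_n}_{p+1}\to\norm W_{p+1}$. Apply \eqref{bubble} and let $s=\norm f^2/\norm W^2>0$. By \eqref{sob}, $1\le s^{\frac{p+1}2}+(1-s)^{\frac{p+1}2}$. So $s=1$ and $d(f_n)\to0$.

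Thus $d(f)$ is small when $\delta_*$ is small, and it is attained. By symmetry we may write $f=W+g$ with $\norm g=d(f)$. Minimality gives $\ip g{Z_2}=\ip g{Z_3}=0$, and \eqref{exp} gives $|\ip g{Z_1}|\le\rho+\norm g^2$. Now use \eqref{coer}.
\end{proof}

The constant $\delta_*$ will be decreased in Lemma \ref{lem:V} and is fixed afterwards. We take $\delta_*\le\frac{p-1}{4(p+1)}$ and define
\[
\cC=\{f\in\cH:\ E(f)-E(W)\le\min(|\delta(f)|,\delta_*)^2\}.
\]
By \eqref{K1},
\begin{equation}\label{Kneg}
K(f)\le-\tfrac{p-1}4\delta(f)\qquad\text{if }f\in\cC,\ \delta(f)>0 .
\end{equation}
The map $E'(f)=D^{2\al}f-F(f)$ is Lipschitz from bounded subsets of $\cH$ to $\dot H^{-\al}$ and vanishes on $\cW$. So for $f\in\cC$ with $|\delta(f)|\le\delta_*$,
\begin{equation}\label{near}
d(f)+\norm{E'(f)}_{\dot H^{-\al}}\les|\delta(f)|,\qquad K(f)=-\tfrac{p-1}2\delta(f)+O(\delta(f)^2).
\end{equation}
Finally, by \eqref{exp} and \eqref{coer} there is $r_*>0$ such that, for $f\in\cC$ with $\norm{f-W}\le r_*$,
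\begin{equation}\label{three}
|\delta(f)|\le\delta_*,\qquad \norm{f-W}\les\sum_{j=1}^3|\ip{f-W}{Z_j}|.
\end{equation}

\subsection{Solutions converging to the ground state}

\begin{thm}\label{thm:stable}
There are solutions $W^\pm$ which converge to $W$ exponentially as $t\to\infty$ and satisfy $\pm\delta(W^\pm(t))>0$. If a solution satisfies $\norm{u(t)-W}=O(e^{-ct})$ as $t\to\infty$ for some $c>0$, then it is $W$ or a time translate of $W^+$ or $W^-$.
\end{thm}

\begin{proof}
\emph{Step 1. Eigenfunctions.} Let $\mathcal V$ be the space of real radial $f\in\dot H^\al\cap\dot H^{-\al}$ with $\ip fW=0$. We have $\widehat W=|\xi|^{-2\al}\widehat{W^p}$ with $0<W^p\in L^1$. Since $N<6\al$, it follows that $W\notin\dot H^{-\al}$. So the functional $\ip\cdot W$ is unbounded for the $\dot H^\al$ norm, and $\mathcal V$ is dense among the real functions in $\cH$. As $\ip{L_+W}W<0$, the form of $L_+$ takes negative values on $\mathcal V$.

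By the Fredholm alternative, each $f\in\mathcal V$ equals $L_-g$ for some real $g\in\cH$, unique modulo $W$, and $q(f):=\ip fg\simeq\norm f_{\dot H^{-\al}}^2$. If $q(f)=1$, then $\int W^{p-1}f^2\les\norm f_2^2\les\norm f$. Therefore
\[
-e_0^2:=\inf\{\ip{L_+f}f:\ f\in\mathcal V,\ q(f)=1\},\qquad e_0>0,
\]
is finite, and minimizing sequences are bounded in $\mathcal V$. A weak limit $y_1$ has $q(y_1)\le1$ and $\ip{L_+y_1}{y_1}\le-e_0^2$. By homogeneity it is a minimizer. Write $y_1=L_-y_2$. The Euler--Lagrange equation says that $L_+y_1+e_0^2y_2$ is a multiple of $W$. After changing $y_2$ by a multiple of $W$,
\[
L_-y_2=y_1,\qquad L_+y_1=-e_0^2y_2,\qquad \ip{L_-y_2}{y_2}=1 .
\]
Since $\cQ(y_1,y_1)<0$, we have $\ip{y_1}{W^p}\ne0$. We choose the sign of $(y_1,y_2)$ so that this number is positive. Put $\cY_\pm=y_1\pm ie_0y_2$. Then $e^{\pm e_0t}\cY_\pm$, $iW$ and $\Lambda W$ solve the linearized equation
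\begin{equation}\label{lin}
iv_t=L_+\re v+iL_-\im v .
\end{equation}
By their elliptic equations, $\cY_\pm$, $W$ and $\Lambda W$ lie in $\dot H^\al\cap\dot H^{3\al}$. So these solutions belong to $X$ on compact intervals.

\emph{Step 2. The linearized flow.} By \eqref{str} and \eqref{n2}, equation \eqref{lin} is well posed in $X$ on compact intervals. Let $\cT$ be its time one map, an isomorphism of $\cH$. For small $v$, write the value at time one of the solution of \eqref{eq} with data $W+v$ as $W+\cT v+\cN(v)$. Then $\cN(0)=0$. Stability and \eqref{n3} give
\begin{equation}\label{N}
\norm{\cN(v)-\cN(w)}\les(\norm v+\norm w)^\vartheta\norm{v-w}.
\end{equation}
Conservation of energy and \eqref{exp} show that $\cT$ preserves $\cQ$. We have $\cQ(\cY_\pm,\cY_\pm)=0$ and $\cQ(\cY_+,\cY_-)=-2e_0^2$. So there is an invariant splitting
\[
\cH=\R\cY_+\oplus\R\cY_-\oplus\cH_c,
\]
where $\cH_c$ is the $\cQ$-orthogonal complement of $\cY_\pm$.

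The form $\cQ$ has negative index one and is negative on $\cY_++\cY_-$. Hence $\cQ\ge0$ on $\cH_c$, and its null vectors there form $\ker\cQ$. By compactness of the perturbation, $\cQ(h,h)\simeq\operatorname{dist}(h,\ker\cQ)^2$ on $\cH_c$. For $h\in\cH_c$, the component of $\cT^nh$ orthogonal to $\ker\cQ$ is therefore $O(\norm h)$. As $\cT$ is the identity on $\ker\cQ$, the other component changes by $O(\norm h)$ at each step. If $\Pi$ denotes the projection onto $\R\cY_-$ in the splitting, we conclude that
\[
\norm{\cT^{-n}(1-\Pi)}\les1+n\qquad(n\ge0).
\]

\emph{Step 3. The Lyapunov--Perron equation.} Let $0<\gamma\le e_0/2$, and consider sequences for which $\sup_{n\ge0}e^{\gamma n}\norm{v_n}$ is small. Such a sequence satisfies $v_{n+1}=\cT v_n+\cN(v_n)$ and $\Pi v_0=b\cY_-$ if and only if
\[
v_n=be^{-e_0n}\cY_-+\sum_{0\le k<n}\cT^{n-k-1}\Pi\cN(v_k)-\sum_{k\ge n}\cT^{n-k-1}(1-\Pi)\cN(v_k).
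\]
By Step 2, for small $b$ the right side is a contraction on a small ball, whose radius depends on $\gamma$. Taking $\gamma=e_0/2$ we obtain solutions $u^b$ with
\[
\norm{u^b(t)-W}\les|b|e^{-e_0t/2},\qquad u^b(0)=W+b\cY_-+O(|b|^{1+\vartheta}).
\]
They have energy $E(W)$, and $\delta(u^b)$ has the sign of $b$ by \eqref{exp}. Set $W^\pm=u^{\pm b_0}$ for a small $b_0>0$.

Let $u\ne W$ converge to $W$ at rate $e^{-ct}$, and define $b(t)$ by $\Pi(u(t)-W)=b(t)\cY_-$. Uniqueness of the fixed point for $\gamma=\min(c,e_0/2)$ gives $u(t)=u^{b(t)}(0)$ for large $t$. For these $t$ the function $b$ is continuous and nonzero, and it tends to $0$. So it takes all sufficiently small values of one sign. The same is true for $W^\pm$, with the sign $\pm$. Hence the orbit of $u$ meets that of $W^+$ or $W^-$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

For a solution $u$ we abbreviate $\delta(t)=\delta(u(t))$.

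\subsection{Compactness of non-scattering solutions}

\begin{lem}\label{lem:PS}
Let $u_n$ be solutions which do not scatter forward, and assume
\[
\norm{u_n(0)}\le\norm W,\qquad \limsup E(u_n)\le E(W),\qquad \inf\norm{u_n(0)}_{p+1}>0 .
\]
After rescaling, a subsequence of $u_n(0)$ converges in $\cH$. The solution starting from the limit has energy $E(W)$ and does not scatter forward.
\end{lem}

\begin{proof}
Write $u_n(0)=f+r_n$ as in \eqref{bubble}. It suffices to prove $r_n\to0$, since the last assertion then follows from stability and Theorem \ref{thm:sub}. Suppose instead that $\norm{r_n}\ge c>0$. Then $f$ and, for large $n$, $r_n$ have norm less than $\norm W$. Their energies are bounded below by a positive constant, and so are at most some $E_0<E(W)$. By Theorem \ref{thm:sub}, the solutions $U$ and $U_n$ with data $f$ and $r_n$ are bounded in $X(\R)$. We will show that
\[
e_n=F(U+U_n)-F(U)-F(U_n)\to0\quad\text{in }Y(\R).
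\]
Stability then implies that $u_n$ scatters for large $n$, a contradiction.

The sequence $\partial_tU_n$ is bounded in $L^\infty_t\dot H^{-\al}$. By the theorems of Rellich and Ascoli, $U_n$ is precompact in $C_{loc}(\R;L^2_{loc})$. Any limit lies in $X(\R)$ and solves \eqref{eq} with zero data, so it vanishes. Thus $U_n\to0$ in $L^r_{loc}(\R^{1+N})$, where $\frac1r=\frac1m+\frac1{2p}$. We may assume $r\le m_1$.

By \eqref{n2} it is enough to estimate $e_n$ with $U$ replaced by an approximation in $Z(\R)$. Truncating in frequency and then in space-time, and mollifying, we may take $U\in C_c^\infty(\R^{1+N})$. The derivatives of $F(z+w)-F(z)-F(w)$ in $z$ and in $w$ are bounded by $C|w|(|z|+|w|)^{p-2}$ and $C|z|(|z|+|w|)^{p-2}$ respectively. Therefore
\[
\norm{\Delta_he_n}_{L^{m'}_{t,x}}\les\norm{(|U_n|+|\tau_hU_n|)\Delta_hU}_{L^r_{t,x}}+\norm{(|U|+|\tau_hU|)\Delta_hU_n}_{L^r_{t,x}} .
\]
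For fixed $h$ the right side tends to zero. By \eqref{str} it is $O(\min(1,|h|^{\al+\sigma}))$ uniformly in $n$. Dominated convergence gives $[e_n]_{m'}\to0$.
\end{proof}

\begin{lem}\label{lem:comp}
Let $E(u)=E(W)$ and $\delta(0)<0$, and suppose that $u$ does not scatter forward. Then $u(t)=v(t)_{0,\lambda(t)}$ on $[0,T_+)$, where $v(t)$ stays in a compact subset of $\cH\setminus\{0\}$.
\end{lem}

\begin{proof}
We first show that $\inf_{[0,T_+)}\norm{u(t)}_{p+1}>0$. Otherwise $\norm{u(t_n')}_{p+1}\to0$ for some $t_n'\to T_+$. By Lemma \ref{lem:rho}, for large $n$ there is a last time $t_n<t_n'$ with $\norm{u(t_n)}_{p+1}=\rho_0$. Apply Lemma \ref{lem:PS} to $u(t_n+\cdot)$. Let $U$ be the limiting solution, and let $s_n$ be the rescaled length of $[t_n,t_n']$. By Lemma \ref{lem:rho}, $\norm{U(s)}_{p+1}>\rho_0$ for some $s>0$. Stability forces $s_n\le s$ for large $n$. But then
\[
\liminf\norm{u(t_n')}_{p+1}\ge\min_{[0,s]}\norm{U}_{p+1}>0,
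\]
a contradiction.

By Lemma \ref{lem:PS}, every sequence $u(t_n)$ now has a subsequence which converges, after rescaling, to a nonzero limit. It remains to fix the scale, for instance by
\[
\int(\lambda(t)^2+|x|^2)^{-\al}|u(t)|^2dx=\frac12\int|x|^{-2\al}|u(t)|^2dx.\qedhere
\]
\end{proof}

\subsection{Rigidity theorems}
Fix a smooth radial nonincreasing $\psi$, equal to $1$ on $\{|x|\le1\}$ and to $0$ on $\{|x|\ge2\}$. For $R>0$ let $\Phi_R(x)=x\psi(x/R)$ and
\[
M_R(f)=\frac12\im\int\bar f\,\Phi_R\cdot\nabla f\,dx,\qquad \mu_R(f)=\int\frac{|f|^2}{(R^2+|x|^2)^\al}\,dx .
\]
By Hardy's inequality $\mu_R(f)\les\norm f^2$, and $\mu_R(f)$ decreases to $0$ as $R\to\infty$. Also $\mu_R(f_{\theta,\lambda})=\mu_{R/\lambda}(f)$. From now on $a=\frac1{2\al}\in(\frac12,1)$.

\begin{lem}\label{lem:vir}
There are functionals $J_R$ and $\cE_R$ on $\cH$ such that every solution satisfies
\[
\frac d{dt}\mu_R(u)=J_R(u),\qquad \frac d{dt}M_R(u)=V_R(u):=\al K(u)-\cE_R(u),
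\]
and the following hold.
\begin{enumerate}
\item $M_R$ and $J_R$ are quadratic forms which vanish on $\cW$, and
\begin{align*}
|M_R(f)|&\les R^{2\al}\mu_R(f)^{1-a}\norm f^{2a},\\
|J_R(f)|&\les R^{-2\al}\mu_R(f)^a\norm f^{2(1-a)}.
\end{align*}
\item $\cE_R$ vanishes on $\cW$, and $\cE_R(f_{\theta,\lambda})=\cE_{R/\lambda}(f)$. It is $C^2$, with derivatives bounded on bounded sets uniformly in $R$. For each $f$, both $\cE_R(f)$ and $\norm{\cE_R'(f)}_{\cH^*}$ tend to $0$ as $R\to\infty$.
\item There is $k>1$ such that, for every $\e>0$,
\[
-\cE_R(f)\le\e\norm f^2+C_\e\big(\mu_R(f)+\mu_R(f)^k\big).
\]
\end{enumerate}
\end{lem}

We postpone the proof to the last subsection. Part (1) implies
\begin{equation}\label{MJ}
|M_R(f)|\le C_1R^{2\al}|\delta(f)|,\qquad |J_R(f)|\le C_1R^{-2\al}|\delta(f)|\qquad(f\in\cC).
\end{equation}
Indeed, for $|\delta(f)|\le\delta_*$ we use \eqref{near} and the vanishing on $\cW$. For $|\delta(f)|\ge\delta_*$ we use $\norm f^2\les|\delta(f)|$.

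\begin{defn}
Let $\kappa>0$. A solution has property $(V_\kappa)$ on an interval $I$ if, for all $t\in I$, we have $u(t)\in\cC$, $\delta(t)\ne0$, and
\[
-\sgn\delta(t)\,V_R(u(t))\ge\kappa|\delta(t)|\quad\text{for every $R$ with }\mu_R(u(t))\le\kappa .
\]
\end{defn}

This property is invariant under the symmetries and persists when $\kappa$ decreases.

\begin{lem}\label{lem:V}
If $\delta_*$ is small enough, the following hold.
\begin{enumerate}
\item There is $\kappa_0=\kappa_0(N,\al)>0$ such that $(V_{\kappa_0})$ holds on any interval where $u(t)\in\cC$, $\delta(t)\ne0$ and $\delta(t)\ge-\delta_*$.
\item A solution as in Lemma \ref{lem:comp} has property $(V_\kappa)$ on $[0,T_+)$ for some $\kappa>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f=u(t)\in\cC$ and $\mu_R(f)\le\kappa$.

Suppose first that $|\delta(f)|\le\delta_*$. By \eqref{near} and symmetry we may assume $f=W+g$ with $\norm g\les|\delta(f)|$. Then $\mu_R(W)^{1/2}\le\kappa^{1/2}+C\delta_*$. So $R$ is as large as we wish if $\kappa$ and $\delta_*$ are small. As in \cite{DM}, we use the vanishing of the error at $W$:
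\[
|\cE_R(f)|\le\norm{\cE_R'(W)}_{\cH^*}\norm g+C\norm g^2 .
\]
The right side is an arbitrarily small multiple of $|\delta(f)|$, and \eqref{near} gives the required inequality. This fixes $\delta_*$.

If $\delta(f)\ge\delta_*$, then $\al K(f)\le-c\norm f^2$ by \eqref{Kneg}, and $\norm f\ge\norm W$. Apply Lemma \ref{lem:vir}(3) with $\e=c/4$ and decrease $\kappa$. We get $V_R(f)\le-\frac c2\norm f^2$, which proves (1).

For (2) it remains to consider $\delta(t)\le-\delta_*$. There $K(u(t))\ge c>0$, by \eqref{K2} and $\norm{u(t)}^2\ge2E(W)$. Each $\mu_\rho$ has a positive minimum on the compact set of Lemma \ref{lem:comp}. So $\mu_{R/\lambda(t)}(v(t))\le\kappa$ forces $R/\lambda(t)$ to be large when $\kappa$ is small. By Lemma \ref{lem:vir}(2), $\cE_\rho\to0$ uniformly on compact sets as $\rho\to\infty$. Hence $V_R(u(t))\ge\al c/2$, while $|\delta(t)|\le\norm W^2$.
\end{proof}

The next lemma is the central estimate. It assumes nothing about the length of the interval or about the scale of the solution at its right end.

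\begin{lem}\label{lem:ret}
For each $\kappa>0$ there are $r_\kappa,C_\kappa>0$ with the following property. If $(V_\kappa)$ holds on $[t_1,t_2]$, $\norm{u(t_1)-W}\le r_\kappa$ and $|\delta(t_2)|\le r_\kappa$, then
\begin{align}
\int_{t_1}^{t_2}|\delta(t)|\,dt&\le C_\kappa\big(|\delta(t_1)|+|\delta(t_2)|\big),\label{ret1}\\
\sup_{[t_1,t_2]}\norm{u(t)-W}&\le C_\kappa\big(\norm{u(t_1)-W}+|\delta(t_2)|\big).\label{ret2}
\end{align}
\end{lem}

\begin{proof}
If $r_\kappa$ is small, there is $R_0=R_0(\kappa)$ with $\mu_{R_0}(u(t_1))\le\kappa/2$. Let $\Theta$ be the integral in \eqref{ret1}, and define $R$ by
\[
R^{2\al}=R_0^{2\al}+2C_1\Theta/\kappa .
\]
By \eqref{MJ}, $\mu_R(u(t))\le\kappa/2+C_1R^{-2\al}\Theta\le\kappa$ on $[t_1,t_2]$. The sign of $\delta$ is constant there. So $(V_\kappa)$ and \eqref{MJ} give
\begin{align*}
\kappa\Theta&\le|M_R(u(t_1))|+|M_R(u(t_2))|\\
&\le C_1\big(R_0^{2\al}+2C_1\Theta/\kappa\big)\big(|\delta(t_1)|+|\delta(t_2)|\big).
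\end{align*}
For small $r_\kappa$ the term containing $\Theta$ on the right is absorbed. This proves \eqref{ret1}.

As long as $\norm{u(t)-W}\le r_*$, the equation $u_t=-iE'(u)$ and \eqref{near} give
\begin{equation}\label{Zj}
\Big|\frac d{dt}\ip{u(t)}{Z_j}\Big|\les|\delta(t)|,\qquad j=1,2,3 .
\end{equation}
By \eqref{three}, $\norm{u(t)-W}\les\norm{u(t_1)-W}+\Theta$ during this time. The bound is less than $r_*/2$ for small $r_\kappa$. By continuity it holds on all of $[t_1,t_2]$, and \eqref{ret2} follows.
\end{proof}

\begin{thm}\label{thm:trap}
For each $\kappa>0$ there is $\delta_\kappa>0$ with the following property. If $(V_\kappa)$ holds on $[t_0,T_+)$ and $\liminf_{t\to T_+}|\delta(t)|<\delta_\kappa$, then $u$ is $W^+$ or $W^-$ up to phase, scaling and time translation. In particular $T_+=\infty$ and $\delta(t)\to0$.
\end{thm}

\begin{proof}
Choose $t_1\ge t_0$ with $|\delta(t_1)|<\delta_\kappa$. By \eqref{near} and symmetry we may assume $\norm{u(t_1)-W}\les\delta_\kappa$. Apply Lemma \ref{lem:ret} along times $t_2\to T_+$ with $|\delta(t_2)|<\delta_\kappa$. We find that $|\delta|$ is integrable on $[t_1,T_+)$ and that $\norm{u(t)-W}\les C_\kappa\delta_\kappa$ there. If $\delta_\kappa$ is small, stability extends the solution by a unit time from each $t\ge t_1$. So $T_+=\infty$, and $\delta(t_n)\to0$ for some $t_n\to\infty$.

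Put $\Theta(t)=\int_t^\infty|\delta|$. Applying \eqref{ret1} on $[t,t_n]$ and letting $n\to\infty$, we get $\Theta\le-C_\kappa\Theta'$. Hence $\Theta$ decays exponentially.

Since $d(u(t_n))\to0$ and $u(t_n)$ is close to $W$, a subsequence of $u(t_n)$ converges to an element of $\cW$ close to $W$. After a further symmetry, the limit is $W$ and $\norm{u(t)-W}\le r_*$ for large $t$. Integrate \eqref{Zj} from $t$ to $t_n$, let $n\to\infty$, and use \eqref{three}. This gives $\norm{u(t)-W}\les\Theta(t)$, and Theorem \ref{thm:stable} applies.
\end{proof}

We turn to solutions which keep away from $\cW$.

\begin{thm}\label{thm:rig}
(1) If $u(t)\in\cC$ on $[t_0,T_+)$ and $\inf_{[t_0,T_+)}\delta>0$, then $T_+<\infty$.

(2) If $u$ is as in Lemma \ref{lem:comp}, then $\liminf_{t\to T_+}|\delta(t)|=0$.
\end{thm}

\begin{proof}
We take $t_0=0$. We use the virial at radius $1$ and the local mass at a larger radius $A$. Set
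\begin{gather*}
\nu(t)=A^{2\al}\mu_A(u(t))=\int\frac{|u(t)|^2\,dx}{(1+|x|^2/A^2)^\al}\ge\mu_1(u(t)),\\
z=\nu^{1-a},\qquad y=-M_1(u),\qquad \Gamma=\norm u^2 .
\end{gather*}
By Lemma \ref{lem:vir}(1),
\begin{equation}\label{zy}
|z'|\le CA^{-1}\Gamma^{1-a},\qquad |y|\le Cz\Gamma^a .
\end{equation}
All constants in this proof are independent of $A$ and of the scaling of $u$. If $T_+=\infty$, then for any given $A$ we can rescale $u$ with a small $\lambda$ so that
\begin{equation}\label{init}
z(0)\le A^{-1},\qquad |y(0)|\le1 .
\end{equation}

(1) Suppose $T_+=\infty$, and arrange \eqref{init}. We have $\Gamma\ge\norm W^2$, and $K(u)\le-c\Gamma$ by \eqref{Kneg}. So Lemma \ref{lem:vir}(3) gives
\[
y'\ge2c_2\Gamma-C_2(\nu+\nu^k)
\]
with $c_2,C_2>0$. Let $[0,t_*)$ be the maximal interval on which $C_2(\nu+\nu^k)<c_2\Gamma$. It is nonempty for large $A$, and $y'\ge c_2\Gamma$ on it.

While $y\le1$, we have $z'\les A^{-1}\Gamma\les A^{-1}y'$, and hence $z\les A^{-1}$. Once $y\ge1$, the two inequalities in \eqref{zy} combine to give
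\[
\frac{z'}z\les\frac1A\,\frac{\Gamma}{z\Gamma^a}\les\frac1A\,\frac{y'}y .
\]
Let $\bar y=\max(1,y)$. Integrating, and using \eqref{zy} once more, we obtain on $[0,t_*)$
\[
z\les A^{-1}\bar y^{\gamma},\qquad \Gamma\gtrsim\bar y^{(1-\gamma)/a},\qquad \gamma=C/A .
\]
Take $A$ so large that $\frac{k\gamma}{1-a}<1<\frac{1-\gamma}a$. Then $\nu+\nu^k\les A^{-1}\bar y\les A^{-1}\Gamma$. For large $A$ this improves the inequality defining $t_*$, so $t_*=\infty$. Thus $y'\gtrsim\bar y^{(1-\gamma)/a}$ on $[0,\infty)$. This is impossible, since the exponent exceeds $1$.

(2) We distinguish two cases, as in \cite{KM,GSWZ}.

{\bf Case 1: $T_+<\infty$.} The forward lifespan is bounded below on compact sets of data, so $\lambda(t)^{2\al}\les T_+-t$. For each $A$ it follows that $\mu_A(u(t))=\mu_{A/\lambda(t)}(v(t))\to0$ as $t\to T_+$. As $\Gamma\le\norm W^2$, \eqref{zy} gives $z(0)\les T_+/A$. But $\nu(0)$ is positive and increases with $A$. Letting $A\to\infty$, we see that this case does not occur.

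{\bf Case 2: $T_+=\infty$.} Suppose that $|\delta|\ge\eta>0$ on $[0,\infty)$, and arrange \eqref{init}. By \eqref{zy}, $z+|y|\les A^{-1}$ on $[0,1]$. Let $\kappa$ be given by Lemma \ref{lem:V}(2). For large $A$ we have $\mu_1(u)\le\kappa$ on $[0,1]$. Therefore $\kappa\eta\le y(0)-y(1)\les A^{-1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (2) was noted after \eqref{K2}. Let $E(u)=E(W)$ and $\delta(0)\ne0$. Then $u(t)\in\cC$ for all $t$, and $\delta$ has a constant sign.

If $\delta<0$ and $u$ does not scatter forward, then Lemma \ref{lem:V}(2) and Theorems \ref{thm:rig}(2) and \ref{thm:trap} show that $u=W^-$ up to phase, scaling and time translation. If $\delta>0$, then $(V_{\kappa_0})$ holds. Either $\liminf_{t\to T_+}\delta=0$ and Theorem \ref{thm:trap} gives $u=W^+$ in the same sense, or Theorem \ref{thm:rig}(1) gives $T_+<\infty$. Time reversal treats $t\to T_-$. This proves (1) and (3).

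Finally, suppose that $W^-$ does not scatter backward, or that $W^+$ has $T_-=-\infty$. By the preceding paragraph, the solution in question is global and $\delta(t)\to0$ as $t\to\pm\infty$. By Lemma \ref{lem:V}, applied in both time directions, it has property $(V_\kappa)$ on $\R$ for some $\kappa$. For large $n$ use a symmetry to bring its value at time $-n$ within $C|\delta(-n)|$ of $W$. Then \eqref{ret2} gives $|\delta(0)|\les|\delta(-n)|+|\delta(n)|\to0$, a contradiction.
\end{proof}

\subsection{The one-pass theorem}
Put $\delta_0=\min(\delta_{\kappa_0},\delta_*/2)$. This is the constant in (B).

\begin{lem}\label{lem:soft}
There are $0<\eta_0\le\delta_1\le\delta_0$ such that the following hold whenever $E(u)\le E(W)+\eta_0^2$ and $u$ does not scatter forward.
\begin{enumerate}
\item If $|\delta(t_1)|\le\delta_1$, then $\delta>-\delta_*$ on $[t_1,T_+)$.
\item There is no $t_0$ such that $\delta\le-\delta_1/2$ on $[t_0,T_+)$.
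\end{enumerate}
\end{lem}

\begin{proof}
We first find $\delta_1$ such that (1) holds when $E(u)\le E(W)+\delta_1^2$. If there is none, we get solutions $u_n$ which do not scatter forward, and times $t_n<0$, with
\[
\limsup E(u_n)\le E(W),\qquad \delta(u_n(t_n))\to0,\qquad \delta(u_n(0))=-\delta_* .
\]
By \eqref{K1}, $\liminf\norm{u_n(0)}_{p+1}^{p+1}\ge\norm W^2-\frac{p+1}2\delta_*$, which is positive since $\delta_*$ is small. Lemma \ref{lem:PS} gives a limiting solution $U$ which has energy $E(W)$, has $\delta(U(0))=-\delta_*$, and does not scatter forward. By Theorem \ref{thm1} it scatters backward. So $\norm{U(t)}^2\to2E(W)<\norm W^2$ as $t\to-\infty$, and $\sup_{t\le0}\delta(U(t))<0$. By stability, the rescaled $u_n$ converge to $U$ in $\cH$ uniformly on $(-\infty,0]$. This contradicts $\delta(u_n(t_n))\to0$.

Now fix $\delta_1$. If (2) fails for every $\eta_0$, we get solutions $u_n$ which do not scatter forward, with $\limsup E(u_n)\le E(W)$ and $\delta(u_n(t))\le-\delta_1/2$ for $t\ge0$. By Lemma \ref{lem:rho} and a time translation, we may assume $\norm{u_n(0)}_{p+1}>\rho_0$. The limiting solution of Lemma \ref{lem:PS} satisfies $\delta\le-\delta_1/2$ on its forward lifespan, by stability. This contradicts Theorem \ref{thm:rig}(2).
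\end{proof}

\begin{thm}[One-pass]\label{thm:op}
There is $C_0\ge1$ such that, after decreasing $\eta_0$, the following hold for $0<\eta\le\eta_0$ and $E(u)\le E(W)+\eta^2$.
\begin{enumerate}
\item If $\delta\ge\eta$ on some interval $[t_0,T_+)$, then \textup{(B)} holds. If $\delta\le-\eta$ on such an interval, then \textup{(S)} holds.
\item Let $t_1<t_2$ and $|\delta(t_1)|\le\eta$. If $\delta(t_2)>C_0\eta$, then \textup{(B)} holds. If $\delta(t_2)<-C_0\eta$, then \textup{(S)} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Note that $u(t)\in\cC$ whenever $|\delta(t)|\ge\eta$.

(1) If $\delta\ge\eta$, then $T_+<\infty$ by Theorem \ref{thm:rig}(1). Lemma \ref{lem:V}(1) and Theorem \ref{thm:trap} then give $\liminf\delta\ge\delta_0$. Suppose that $\delta\le-\eta$ and that $u$ does not scatter forward. By Lemma \ref{lem:soft}, $\liminf|\delta|\le\delta_1/2<\delta_{\kappa_0}$, and $\delta>-\delta_*$ near $T_+$. So $(V_{\kappa_0})$ holds near $T_+$. Theorem \ref{thm:trap} gives $\delta\to0$, a contradiction.

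(2) Increasing $t_1$, we may assume that $|\delta(t_1)|=\eta$ and $|\delta|\ge\eta$ on $[t_1,t_2]$. In the case $\delta(t_2)<0$ we may also assume that $u$ does not scatter forward, so that $\delta>-\delta_*$ on $[t_1,T_+)$ by Lemma \ref{lem:soft}(1). Suppose there is a first time $t_3>t_2$ with $|\delta(t_3)|=\eta$. In both cases $(V_{\kappa_0})$ holds on $[t_1,t_3]$. By \eqref{near} and symmetry we may assume $\norm{u(t_1)-W}\les\eta$. Then \eqref{ret2} gives $|\delta(t_2)|\le C_0\eta$, for a constant $C_0$ depending only on $N$ and $\al$. This is a contradiction. So $|\delta|>\eta$ on $[t_2,T_+)$, and (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\e_0=\eta_0^2$, with $\eta_0$ so small that $C_0\eta_0\le\delta_*$. Suppose that neither (S) nor (B) holds, and let $\eta\in(0,\eta_0]$ satisfy $\eta^2\ge E(u)-E(W)$. By Theorem \ref{thm:op}, $|\delta(t_1)|\le\eta$ for some $t_1$, and $|\delta|\le C_0\eta$ on $[t_1,T_+)$. Lemma \ref{lem:var} gives $\limsup d(u(t))\les\eta$. If $E(u)>E(W)$, the choice $\eta^2=E(u)-E(W)$ gives (T). Otherwise we let $\eta\to0$ and obtain $d(u(t))\to0$. Then $E(u)=E(W)$, and (T) holds again.

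The alternatives exclude each other. Indeed, (S) gives $T_+=\infty$ and $\norm{u(t)}_{p+1}\to0$. For small $\e_0$, (T) keeps $\norm{u(t)}_{p+1}$ close to $\norm W_{p+1}$ and gives $\limsup|\delta|<\delta_0$. Time reversal gives the statement for $t\to T_-$.

We list the combinations as pairs (past, future). The data $\frac12W$, $2W$ and $W$ give (S,S), (B,B) and (T,T). The solutions $W^-$ and $W^+$ give (S,T) and (B,T), and their time reversals give (T,S) and (T,B). For the last two, take $u_0=W+b(\cY_+-\cY_-)$ with $b>0$ small. By \eqref{exp} and \eqref{N}, for each fixed integer $n\ge1$,
\begin{gather*}
E(u)-E(W)=2e_0^2b^2+o(b^2),\qquad \delta(0)=O(b^2),\\
\delta(\pm n)=\pm4b\sinh(e_0n)\ip{y_1}{W^p}+o(b).
\end{gather*}
Choose $n$ large and then $b$ small. Theorem \ref{thm:op}(2) with $\eta=2e_0b$, applied in both time directions, shows that $u$ is of type (S,B). Its time reversal is of type (B,S).
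\end{proof}

\subsection{The commutator estimates}
It remains to prove Lemma \ref{lem:vir}.

\begin{proof}[Proof of Lemma \ref{lem:vir}]
By scaling it suffices to prove the inequalities for $R=1$. Write $w=(1+|x|^2)^{-\al}$ and $\mu=\mu_1(f)$.

\emph{The flux.} Multiplication by $w$ is bounded on $\dot H^\al$, and $u_t$ is continuous in $\dot H^{-\al}$. Hence $\frac d{dt}\mu_1(u)=J_1(u)$ with $J_1(f)=2\ip{wf}{-iD^{2\al}f}$. The singular integral formula for $D^{2\al}$ gives
\[
|J_1(f)|\les\iint\frac{|w(x)-w(x')|\,|\im(f(x)\overline{f(x')})|}{|x-x'|^{N+2\al}}\,dx\,dx' .
\]
In particular $J_1$ vanishes on $\cW$. Let $0<\ell\le1$. On the region $|x-x'|\le\ell$ we use
\[
|w(x)-w(x')|\les w(x')|x-x'|,\qquad |\im(f(x)\overline{f(x')})|\le|f(x)-f(x')||f(x')|.
\]
By Cauchy--Schwarz, this region contributes $O(\ell^{1-\al}\mu^{1/2}\norm f)$. For the other region we have
\[
\int_{|x-x'|>\ell}\frac{|w(x)-w(x')|}{|x-x'|^{N+2\al}}\,dx\les\ell^{1-2\al}w(x').
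\]
To see this, use the above bound on $w(x)-w(x')$ for $|x-x'|\le\frac12(1+|x'|^2)^{1/2}$, and $0\le w\le1$ elsewhere. By symmetry and $2|f(x)f(x')|\le|f(x)|^2+|f(x')|^2$, this region contributes $O(\ell^{1-2\al}\mu)$. Hardy's inequality allows the choice $\ell^\al=c\mu^{1/2}/\norm f$, which gives $|J_1(f)|\les\mu^a\norm f^{2-2a}$.

Next let $g=\psi(\cdot/2)f$. Then
\[
|M_1(f)|=|M_1(g)|\les\norm g_{H^{1/2}}^2\les\norm g_2^{2-2a}\norm g_{H^\al}^{2a}\les\mu^{1-a}\norm f^{2a}.
\]
Since $M_1$ vanishes on functions of constant phase, (1) is proved.

\emph{The virial identity.} Let $A_R=\Phi_R\cdot\nabla+\frac12\dv\Phi_R$. This operator is skew-symmetric, and $M_R(f)=\frac12\ip{-iA_Rf}f$. Following \cite{BHL}, we use Balakrishnan's formula
\[
D^{2\al}f=c_\al\int_0^\infty s^{\al-1}(-\Delta f_s)\,ds,\qquad f_s=(s-\Delta)^{-1}f,\quad c_\al=\frac{\sin\pi\al}\pi,
\]
and the identity $c_\al\int_0^\infty s^\al\norm{\nabla f_s}_2^2\,ds=\al\norm f^2$. For Schwartz $f$, skew-symmetry and integration by parts give
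\begin{align*}
\ip{A_Rf}{-\Delta f_s}&=s\ip{A_Rf_s}{-\Delta f_s}\\
&=s\int\Big(\nabla\bar f_s\cdot(\nabla\Phi_R)\nabla f_s-\frac14(\Delta\dv\Phi_R)|f_s|^2\Big)dx,\\
\ip{A_Rf}{F(f)}&=\frac\al N\int(\dv\Phi_R)|f|^{p+1}dx .
\end{align*}
Therefore
\begin{equation}\label{VR}
\ip{A_Rf}{E'(f)}=\al K(f)-\cE_R(f),\qquad \cE_R:=G_R+B_R-H_R,
\end{equation}
where
\begin{align*}
G_R(f)&=c_\al\int_0^\infty s^\al\int\nabla\bar f_s\cdot(I-\nabla\Phi_R)\nabla f_s\,dx\,ds,\\
B_R(f)&=\frac{c_\al}4\int_0^\infty s^\al\int(\Delta\dv\Phi_R)|f_s|^2\,dx\,ds,\\
H_R(f)&=\frac\al N\int(N-\dv\Phi_R)|f|^{p+1}\,dx .
\end{align*}

Since $\psi$ is nonincreasing, $0\le I-\nabla\Phi_R\le C1_{\{|x|\ge R\}}$ as symmetric matrices. So $0\le G_R(f)\les\norm f^2$, and $G_R(f)\to0$ as $R\to\infty$ by dominated convergence. By Cauchy--Schwarz, $\norm{G_R'(f)}_{\cH^*}\les G_R(f)^{1/2}\to0$. The corresponding assertions for $H_R$ follow from Sobolev embedding.

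We claim that $B_1$ extends to a compact quadratic form on $\dot H^\al$. We have
\[
\int_0^\infty\frac{s^\al\,ds}{(s+|\xi|^2)(s+|\xi'|^2)}\les\max(|\xi|,|\xi'|)^{2\al-2}\les|\xi-\xi'|^{2\al-2},
\]
and the Fourier transform of $\Delta\dv\Phi_1$ is $|\cdot|^2$ times a Schwartz function. So, as a form in $|\xi|^\al\hat f\in L^2$, $B_1$ has a kernel bounded by
\[
C|\xi|^{-\al}|\xi'|^{-\al}(1+|\xi-\xi'|)^{-2N}.
\]
The part of the kernel with $\min(|\xi|,|\xi'|)\le L$ is Hilbert--Schmidt, because $2\al<N$. The rest has norm $O(L^{-2\al})$ by Schur's test. This proves the claim. Since $B_R(f)=B_1(f_{0,1/R})$ and $f_{0,1/R}\rightharpoonup0$, both $B_R(f)$ and $B_R'(f)$ tend to zero as $R\to\infty$.

By density, \eqref{VR} holds for $f\in\dot H^\al\cap\dot H^{\al+1}$. Applied to $f\in\cW$, it gives $\cE_R(f)=0$. This proves (2).

Now let $u$ be a solution on a compact interval $I$, and put $u_n=P_{\le n}u$. By \eqref{VR},
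\[
\frac d{dt}M_R(u_n)=V_R(u_n)+\ip{A_Ru_n}{g_n},\qquad g_n=F(u_n)-P_{\le n}F(u).
\]
We have $u_n\to u$ in $X(I)$. So $g_n\to0$ in $Y(I)\cap L^2_{t,x}$, by \eqref{n2} and H\"older's inequality. The coefficients of $A_R$ are smooth and compactly supported. Hence $P_{\le0}A_Ru_n$ is bounded in $L^2_{t,x}$, and $\norm{P_jA_Ru_n}_{L^m_{t,x}}\les2^{j(1-\al)}$ for $j\ge1$, uniformly in $n$. It follows that
\[
\int_I|\ip{A_Ru_n}{g_n}|\,dt\les\norm{g_n}_{L^2_{t,x}}+\sum_{j\ge1}2^{j(1-2\al)}\norm{g_n}_Y\to0 .
\]
In the limit we obtain $\frac d{dt}M_R(u)=V_R(u)$.

\emph{Proof of (3).} We discard $G_1\ge0$. A bounded sequence in $\cH$ with $\mu_1\to0$ converges weakly to zero. So the compactness of $B_1$ gives, by contradiction,
\[
|B_1(f)|\le\e\norm f^2+C_\e\mu .
\]
For radial $g$ we have $|x|^{N-1}|P_jg(x)|^2\les\norm{P_jg}_2\norm{\nabla P_jg}_2$. Summing in $j$, as in \cite{CO}, gives $|x|^{\frac{N-1}2}|g(x)|\les\norm g_2^{1-a}\norm g^a$. Apply this to $g=\psi(\cdot/\rho)f$ with $\rho=|x|\ge1$. Since $\norm g_2^2\les\rho^{2\al}\mu$ and $\norm g\les\norm f$,
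\[
|x|^{\frac{N-2\al}2}|f(x)|\les\mu^{\frac{1-a}2}\norm f^a\qquad(|x|\ge1).
\]
Consequently
\begin{equation}\label{ext}
H_1(f)\les\mu\sup_{|x|\ge1}|x|^{2\al}|f(x)|^{p-1}\les\mu^{1+\frac{(p-1)(1-a)}2}\norm f^{\frac2{N-2\al}} .
\end{equation}
As $N\ge3$ and $\al<1$, the power of $\norm f$ is less than $2$. Young's inequality gives $H_1(f)\le\e\norm f^2+C_\e\mu^k$ for some $k>1$. This proves (3).
\end{proof}

\end{document}
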